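# A short proof of the Liu–Ni compactness theorem for Ricci-pinched Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a complete Kähler manifold of complex dimension $n\ge2$ with nonnegative bisectional curvature and pinched Ricci curvature is compact or flat. This contains the compactness theorem of Liu and Ni. Earlier proofs first show that the scalar curvature lies in $L^n$. We avoid that step and use only its heat-kernel average. Multiplied by time, this average is bounded, but pinching forces it to grow logarithmically unless it vanishes.

## 1. Introduction

Manifolds are connected, $n$ is the complex dimension, and $S$ is the Riemannian scalar curvature. The main theorem of Liu and Ni is the following.

**Theorem A** ([LN, Theorem 1.4]). *Let $M$ be a complete Kähler manifold with $n\ge2$ and positive holomorphic bisectional curvature. Suppose that, outside a compact set, the sectional curvature is nonnegative and $\mathrm{Ric}_{\min}\ge\kappa\,\mathrm{Ric}_{\max}$ for a constant $\kappa>0$. Then $M$ is compact.*

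We prove it in the following stronger form, which is due to Yin [Y].

**Theorem B.** *Let $(M,g,J)$ be a complete noncompact Kähler manifold with $n\ge2$ and nonnegative holomorphic bisectional curvature. If*
$$\mathrm{Ric}\ge\varepsilon Sg \tag{1}$$
*for a constant $\varepsilon>0$, then $M$ is flat.*

*Theorem B implies Theorem A.* Positive bisectional curvature gives $\mathrm{Ric}>0$, so $\mathrm{Ric}_{\min}/S$ is continuous and positive. Outside a compact set it is at least $\kappa/(2n)$. Hence (1) holds on all of $M$ for some $\varepsilon>0$. Since $M$ is not flat, it is compact. ∎

### Previous proofs

Three proofs of Theorem A are known to us. Each shows first that $\int_M S^n\,dV$ is finite, and then that it is zero.

* **Liu and Ni** [LN] construct a strictly plurisubharmonic exhaustion. They then apply the theorem of Datar, Pingali and Seshadri [DPS1] that the top power of the Ricci form has finite integral, which rests on pluripotential theory. Finally they deform the Ricci form by the Hodge heat flow to show that this integral vanishes. The later finiteness theorem [DPS2] removes the sectional curvature hypothesis.
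* **Yin** [Y] proves Theorem B. He solves a global Bellman equation to obtain a plurisubharmonic function of finite Monge–Ampère mass. He then uses weighted estimates for a holomorphic canonical section, and concludes with the Hodge heat flow.
* **Deng and Ji** [DJ] prove the most general result: a complete Kähler manifold with $n\ge2$ and $\mathrm{Ric}\ge\varepsilon Sg\ge0$ is compact or Ricci-flat. They use resolvents of a family of weighted elliptic operators, the mixed Hodge–Riemann relations, two induction chains through the powers $S^2,\dots,S^n$, and an iteration over balls.

### What is new

Our contribution is the proof. It uses no finiteness theorem, pluripotential theory, flow of forms or induction, and it never integrates a power of $S$ above the first. It does use the sign of the bisectional curvature, so it does not recover the more general theorem of Deng and Ji.

Let $H$ be the heat kernel with a fixed pole, and put
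$$d\mu=S\,dV,\qquad F(t)=t\int_M H\,d\mu,\qquad I(t)=\int_M\frac{|\nabla H|^2}{H}\,d\mu .$$
The key observation is that pinching gives a weighted Poincaré inequality for the measure $\mu$. It follows from one integration by parts, pairing the Einstein tensor with a Busemann function. Applied to a cutoff function and then to $H$, it yields
$$F\le C\qquad\text{and}\qquad F^4\le Ct^2I .$$
The matrix Harnack inequality gives, in integrated form, $F'\ge\varepsilon tI$. These three inequalities force $F=0$.

Several ingredients have precedents. Monotonicity of quantities such as $F$ is due to Ni and underlies his gap theorem [N1, N3]. Deriving monotonicity formulas from a matrix Harnack inequality goes back to Hamilton [H]; see [N2] for the Kähler setting. Deng and Ji also use the Bianchi identity, and they combine pinching with the Bochner formula as we do in Step 2. Divergence-free tensors and Busemann functions are used together, for a different compactness statement, in [T].

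## 2. Standard facts

From now on $M$ is as in Theorem B. Fix $o\in M$ and write $r=d(o,\cdot)$, $B(s)=\{r<s\}$ and $V(s)=\operatorname{Vol}B(s)$. Let $\Delta=\operatorname{tr}\nabla^2$, and let $H(x,t)>0$ be the heat kernel of $\partial_t-\Delta$ with pole $o$. The letters $C$ and $c$ denote positive constants that depend only on $n$ and $\varepsilon$.

Since $M$ is complete and noncompact, there is a unit-speed ray $\gamma$ from $o$. Its Busemann function
$$b(x)=\lim_{\tau\to\infty}\bigl(\tau-d(x,\gamma(\tau))\bigr)$$
is $1$-Lipschitz and vanishes at $o$, so $|b|\le r$. It increases at unit speed along an asymptotic ray from any point, so $|\nabla b|=1$ almost everywhere.

We use the Bishop–Gromov inequality $V(ks)\le k^{2n}V(s)$ for $k\ge1$, and the four facts below. None of them involves pinching or estimates a curvature integral. The first two need only $\mathrm{Ric}\ge0$. The last two hold on every complete noncompact Kähler manifold with nonnegative bisectional curvature.

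**(a) Cutoff functions** ([CC, Theorem 6.33], rescaled; see also [G]). For each $s>0$ there is $\chi\in C_c^\infty(B(2s))$ with $0\le\chi\le1$, $\chi=1$ on $B(s)$, and $|\Delta\chi|\le Cs^{-2}$.

**(b) Gaussian upper bound** ([LY, §3]). For all $t>0$,
$$H\le C\,V(\sqrt t)^{-1}e^{-r^2/(5t)}.$$

**(c) Busemann functions** ([W]; also [CN, Corollary 1.1]). The function $b$ is plurisubharmonic.

**(d) Matrix Harnack inequality** ([CN, Theorem 1.1]). For all $t>0$, the tensor
$$N=\nabla^2H-\frac{dH\otimes dH}{H}+\frac{H}{2t}\,g$$
satisfies $N(X,X)+N(JX,JX)\ge0$ for every real tangent vector $X$.

We have written (d) for the real Laplacian, which accounts for the factor $2t$. On $\mathbb C^n$ one has $N=0$.

To pass from compact sets to $M$, we use the Lipschitz functions $\eta_j=\min\{1,(2-r/j)_+\}$. They have compact support, increase to $1$, and satisfy $|\nabla\eta_j|\le1/j$.

## 3. Proof of Theorem B

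Put
$$T=Sg-2\,\mathrm{Ric}.$$
The contracted Bianchi identity says that $\operatorname{div}T=0$. Thus, for smooth $f$,
$$\operatorname{div}(T\nabla f)=\langle T,\nabla^2f\rangle=S\Delta f-2\langle\mathrm{Ric},\nabla^2f\rangle. \tag{2}$$

The Ricci tensor is $J$-invariant. At each point it therefore has an orthonormal eigenbasis $e_1,Je_1,\dots,e_n,Je_n$, with eigenvalue $\lambda_i\ge\varepsilon S\ge0$ on both $e_i$ and $Je_i$. The corresponding eigenvalue of $T$ is $S-2\lambda_i=2\sum_{k\ne i}\lambda_k$. Since $n\ge2$,
$$2\varepsilon Sg\le T\le Sg. \tag{3}$$

### Step 1. A Poincaré inequality for $\mu$

*For every $s>0$ and every compactly supported Lipschitz function $v\ge0$,*
$$2\varepsilon\int e^{b/s}\,v\,d\mu\le s\int e^{b/s}\,|\nabla v|\,d\mu. \tag{4}$$

Since $T$ is $J$-invariant and $g$ is Kähler, the operator (2) equals $2T^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ in holomorphic coordinates. Its coefficient matrix is smooth, Hermitian and nonnegative. By (c), $\operatorname{div}(T\nabla b)\ge0$ as a distribution. In other words,
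$$\int T(\nabla b,\nabla\varphi)\,dV\le0$$
for all smooth compactly supported $\varphi\ge0$. By mollification this also holds for compactly supported Lipschitz $\varphi\ge0$. Taking $\varphi=e^{b/s}v$ gives
$$\frac1s\int e^{b/s}\,v\,T(\nabla b,\nabla b)\,dV\le-\int e^{b/s}\,T(\nabla b,\nabla v)\,dV .$$
Now (4) follows from (3) and $|\nabla b|=1$.

### Step 2. $F$ is bounded

*For every $t>0$,*
$$\int e^{2r/\sqrt t}\,H\,d\mu\le\frac Ct. \tag{5}$$
*In particular, $F(t)\le C$.*

Apply (4) to $v=\chi^2$, with $\chi$ as in (a). On the support of $\chi$ we have $|b|\le2s$, so
$$\int\chi^2\,d\mu\le Cs\int\chi|\nabla\chi|\,d\mu .$$
By Cauchy–Schwarz, $\int\chi^2\,d\mu\le Cs^2\int|\nabla\chi|^2\,d\mu$. Pinching and the integrated Bochner formula give
$$\varepsilon\int|\nabla\chi|^2\,d\mu\le\int\mathrm{Ric}(\nabla\chi,\nabla\chi)\,dV=\int\bigl((\Delta\chi)^2-|\nabla^2\chi|^2\bigr)\,dV\le\frac{C\,V(2s)}{s^4}.$$
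Therefore
$$\mu(B(s))\le\frac{C\,V(s)}{s^2}\qquad\text{for all }s>0. \tag{6}$$

Split $M$ into the shells $\{(k-1)\sqrt t\le r<k\sqrt t\}$, $k=1,2,\dots$. By (6) and Bishop–Gromov, the $k$-th shell has $\mu$-measure at most $Ck^{2n-2}V(\sqrt t)/t$. By (b),
$$\int e^{2r/\sqrt t}\,H\,d\mu\le\frac Ct\sum_{k\ge1}k^{2n-2}\,e^{2k-(k-1)^2/5}.$$
The series converges, which proves (5).

### Step 3. $I$ controls $F$

*For every $t>0$,*
$$F(t)^4\le Ct^2I(t). \tag{7}$$

We may assume that $I(t)<\infty$. Put $w=e^{b/\sqrt t}$. Since $|b|\le r$, (5) shows that the $\mu$-integrals of $w^{-1}H$, $wH$ and $w^2H$ are all at most $C/t$.

Apply (4) with $s=\sqrt t$ and $v=\eta_jH$. The term containing $\nabla\eta_j$ is at most $(\sqrt t/j)\int wH\,d\mu$, which tends to zero as $j\to\infty$. Passing to the limit and using Cauchy–Schwarz, we get
$$2\varepsilon\int wH\,d\mu\le\sqrt t\int w|\nabla H|\,d\mu\le\Bigl(t\int w^2H\,d\mu\Bigr)^{1/2}I(t)^{1/2}\le C\,I(t)^{1/2}.$$
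By Cauchy–Schwarz again,
$$\frac{F(t)^2}{t^2}=\Bigl(\int H\,d\mu\Bigr)^2\le\int w^{-1}H\,d\mu\int wH\,d\mu\le\frac Ct\,I(t)^{1/2}.$$
This is (7).

### Step 4. Monotonicity

*For every $\tau\ge1$,*
$$F(\tau)\ge F(1)+\varepsilon\int_1^\tau t\,I(t)\,dt. \tag{8}$$

By (d),
$$\langle\mathrm{Ric},N\rangle=\sum_i\lambda_i\bigl(N(e_i,e_i)+N(Je_i,Je_i)\bigr)\ge0 .$$
Using the heat equation, (2), the definition of $N$, and (1), we obtain
$$
\begin{aligned}
\partial_t(tSH)&=SH+2t\langle\mathrm{Ric},\nabla^2H\rangle+t\operatorname{div}(T\nabla H)\\
&=2t\langle\mathrm{Ric},N\rangle+2t\,\frac{\mathrm{Ric}(\nabla H,\nabla H)}{H}+t\operatorname{div}(T\nabla H)\\
&\ge2\varepsilon t\,S\,\frac{|\nabla H|^2}{H}+t\operatorname{div}(T\nabla H).
\end{aligned}
$$
Multiply by $\eta_j^2$ and integrate over $M$. For the divergence term, integration by parts, (3) and Young's inequality give
$$
\begin{aligned}
\int\eta_j^2\operatorname{div}(T\nabla H)\,dV&\ge-2\int\eta_j|\nabla\eta_j|\,|\nabla H|\,d\mu\\
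&\ge-\varepsilon\int\eta_j^2\,\frac{|\nabla H|^2}{H}\,d\mu-\frac1{\varepsilon j^2}\int H\,d\mu .
\end{aligned}
$$
Since $F\le C$, it follows that
$$\frac{d}{dt}\Bigl(t\int\eta_j^2H\,d\mu\Bigr)\ge\varepsilon t\int\eta_j^2\,\frac{|\nabla H|^2}{H}\,d\mu-\frac{C}{j^2}.$$
Integrate over $[1,\tau]$ and let $j\to\infty$. Monotone convergence gives (8).

### Conclusion

By (8), $F(t)\ge F(1)$ for $t\ge1$. Hence (7) gives $tI(t)\ge cF(1)^4/t$ for $t\ge1$. Substituting this into (8) and using Step 2, we find
$$C\ge F(\tau)\ge c\,F(1)^4\log\tau\qquad\text{for all }\tau\ge1 .$$
Thus $F(1)=0$. Since $H>0$ and $S\ge0$, this means $S\equiv0$.

In every unitary frame, $S$ is a positive multiple of the sum $\sum_{i,k}R_{i\bar ik\bar k}$, whose terms are nonnegative. So all holomorphic sectional curvatures vanish. These determine the curvature tensor of a Kähler metric, and therefore $M$ is flat. This proves Theorem B, and with it Theorem A. ∎

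**Remark.** The hypothesis $n\ge2$ is used only for the lower bound in (3). When $n=1$, the tensor $T$ vanishes identically, and the cigar metric shows that both theorems fail.
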